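\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\FP}{\mathsf{FP}}
\newcommand{\nP}{\mathsf{\#P}}
\newcommand{\nCSP}{\mathsf{\#CSP}}
\newcommand{\nSAT}{\mathsf{\#SAT}}
\newcommand{\nIS}{\mathsf{\#IS}}
\newcommand{\nBIS}{\mathsf{\#BIS}}
\newcommand{\nDown}{\mathsf{\#Downsets}}
\newcommand{\Z}{\mathsf{\#csp}}
\newcommand{\IM}{I\!M_2}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\NAND}{\mathsf{NAND}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\Imp}{\mathsf{Implies}}
\newcommand{\red}{\leq_{\mathrm{AP}}}
\newcommand{\eqAP}{=_{\mathrm{AP}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\prob}[3]{\begin{quote}\textit{Name.} #1\\
\textit{Instance.} #2\\ \textit{Output.} #3\end{quote}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

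\title{A short proof of the approximation trichotomy for Boolean $\nCSP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dyer, Goldberg and Jerrum classified the complexity of approximately
counting the satisfying assignments of a Boolean CSP instance. Depending
on the constraint language, the problem is exactly solvable in polynomial
time, or is equivalent under approximation-preserving reductions to
counting independent sets in bipartite graphs, or is equivalent to
$\nSAT$. We give a simpler proof of this theorem. Variables are pinned by
exact identities, without amplification. The case analysis of non-affine
relations is replaced by a single ``two out of three'' rule for families
of sets. Post's lattice is not used.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the trichotomy theorem of Dyer, Goldberg
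and Jerrum~\cite{DGJ} for approximate counting in Boolean constraint
satisfaction. The theorem concerns the problem $\nCSP(\Gamma)$ of counting
the assignments that satisfy a list of constraints drawn from a
language~$\Gamma$. Definitions follow in Sections~\ref{sec:csp}
to~\ref{sec:notation}.

For exact counting, Creignou and Hermann~\cite{CH} proved that
$\nCSP(\Gamma)$ is in $\FP$ when all relations in $\Gamma$ are affine, and
is $\nP$-complete otherwise. For approximate counting, the trichotomy
divides the non-affine languages into two classes, represented by the
following problems.

\prob{$\nBIS$.}{A bipartite graph.}{How many independent sets it has.}
\prob{$\nSAT$.}{A CNF formula.}{How many satisfying assignments it has.}

The trichotomy has been extended to instances of bounded degree by Dyer,
Goldberg, Jalsenius and Richerby~\cite{DGJR} and by Galanis, Goldberg and
Yang~\cite{GGY}. Both extensions rely on the original theorem. Bulatov and
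Hedayaty~\cite{BH} developed a general form of amplification, called
max-implementation, and described the sets of Boolean relations closed
under it. Jerrum~\cite{J} surveys the area. The simplest earlier proof of
the trichotomy known to us is the original one, and we compare it with
ours in Section~\ref{sec:result}.

\subsection{Constraint satisfaction}\label{sec:csp}

A \emph{relation} is a subset of $\{0,1\}^k$ for some $k\geq1$, and a
\emph{constraint language} is a set $\Gamma$ of relations. An instance $I$
of $\nCSP(\Gamma)$ consists of finitely many Boolean variables and
constraints $R(v_1,\ldots,v_k)$, where $R\in\Gamma$ and the variables
$v_i$ need not be distinct. The required output is $\Z(I)$, the number of
assignments satisfying all the constraints. We allow $\Gamma$ to be
infinite, in which case an instance lists the tuples of each relation that
it uses.

\subsection{The complexity of approximate counting}

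A \emph{randomised approximation scheme} for a counting function $f$
receives an instance $x$ and a tolerance $\varepsilon\in(0,1)$. With
probability at least $3/4$, it returns an integer between
$e^{-\varepsilon}f(x)$ and $e^{\varepsilon}f(x)$. An \emph{AP-reduction}
from $f$ to $g$ is an oracle algorithm that is such a scheme for $f$
whenever its oracle is one for~$g$. Its running time, and the reciprocals
of the tolerances passed to the oracle, must be polynomial in $|x|$
and~$1/\varepsilon$. We write $f\red g$ if one exists, and $f\eqAP g$ if
there are reductions both ways. The relation $\red$ is transitive.

Let $\nIS$ be the problem of counting independent sets in an arbitrary
graph, and $\nDown$ that of counting downward-closed subsets of a finite
partial order. Our proof imports only the following standard facts, all of
which are also imported by~\cite{DGJ}.

\begin{theorem}[Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}]
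\label{thm:base}
Every $f\in\nP$ satisfies $f\red\nSAT$. Moreover, $\nIS\eqAP\nSAT$ and
$\nDown\eqAP\nBIS$.
\end{theorem}

\subsection{Notation for relations}\label{sec:notation}

The \emph{pins} are the unary relations $\delta_0=\{0\}$ and
$\delta_1=\{1\}$. We also need four binary relations:
\[
\begin{aligned}
\OR&=\{01,10,11\},&\qquad \NAND&=\{00,01,10\},\\
\Imp&=\{00,01,11\},& \XOR&=\{01,10\}.
\end{aligned}
\]
A relation is \emph{affine} if it is the solution set of a linear system
over $\mathrm{GF}(2)$. It belongs to $\IM$ if it can be defined by a
conjunction of constraints $\delta_0(x_i)$, $\delta_1(x_i)$ and
$\Imp(x_i,x_j)$ on its own arguments.

\subsection{Our result}\label{sec:result}

Our contribution is a new proof of the following theorem.

\begin{theorem}[Dyer, Goldberg and Jerrum~\cite{DGJ}]\label{thm:main}
For every Boolean constraint language $\Gamma$, the following hold.
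\begin{enumerate}
\item If all relations in $\Gamma$ are affine, then $\nCSP(\Gamma)\in\FP$.
\item If some relation in $\Gamma$ is not affine and $\Gamma\subseteq\IM$,
then $\nCSP(\Gamma)\eqAP\nBIS$.
\item If some relation in $\Gamma$ is not affine and
$\Gamma\not\subseteq\IM$, then $\nCSP(\Gamma)\eqAP\nSAT$.
\end{enumerate}
\end{theorem}

As in~\cite{DGJ}, we first obtain a pin and then build $\OR$, $\NAND$ or
$\Imp$. Three substantial parts of the original argument are removed.

(1) \emph{The case analysis of non-affine relations.} The original proof
rests on an implementation lemma of Creignou, Khanna and
Sudan~\cite[Lemma~5.30]{CKS}. Its proof in the appendix of~\cite{DGJ} has
three branches, each with degenerate subcases, and each ending in a second
case analysis for ternary relations~\cite[Claim~5.31]{CKS}. We arrange the
argument so that only relations containing the all-zero tuple are needed.
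For these, one closure rule does all the work (Lemma~\ref{lem:key}).

(2) \emph{Amplification.} In~\cite{DGJ}, a variable is pinned by attaching
many copies of a biased constraint and bounding the weight of the unwanted
assignments. Here, removing the pins either doubles the count or increases
it by at most one (Lemma~\ref{lem:pin}). The same lemma supplies the upper
bound in part~(ii).

(3) \emph{Clone theory.} The original proof handles relations outside
$\IM$ using a theorem of Creignou, Kolaitis and Zanuttini~\cite{CKZ},
Post's lattice, and an induction on formulas. Birkhoff's classical
description of rings of sets~\cite{B} gives what is needed in a few lines
(Lemma~\ref{lem:lattice}).

Several of the individual devices are old. The doubling argument, the
gadget in Corollary~\ref{cor:onepin}, and the gadgets involving $\XOR$ in
Section~\ref{sec:proof} come from~\cite{DGJ,CKS}, and the statement of
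Lemma~\ref{lem:key} is essentially the $0$-valid case
of~\cite[Lemma~5.30]{CKS}. We recall the idea of simulating a constant by
a variable that implies all the others from work on exact counting and
enumeration (see~\cite{CH,CHe}), and claim no novelty for it. What we add
is the short proof of Lemma~\ref{lem:key}, and the observation that this
lemma and exact pinning suffice for the whole trichotomy.

\section{The ingredients of the proof}

\subsection{Relations as families of sets}

We identify a tuple in $\{0,1\}^k$ with the set of positions at which it
equals~$1$. A $k$-ary relation is then a family of subsets of
$\{1,\ldots,k\}$, and addition over $\mathrm{GF}(2)$ is the symmetric
difference~$\sd$. A relation $R$ is \emph{$0$-valid} if $\emptyset\in R$.
A language $\Gamma$ is \emph{complement-closed} if, whenever
$A\in R\in\Gamma$, the complement $\overline A$ is also in~$R$.

Exchanging the values $0$ and $1$ throughout a language changes no counts.
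It preserves affineness and membership of $\IM$, swaps the two pins, and
reverses the arguments of $\Imp$. We call this symmetry \emph{duality}.

\subsection{Some basic reductions}

\begin{observation}\label{obs:base}
We have $\nSAT\red\nCSP(\{\NAND\})$, $\nSAT\red\nCSP(\{\OR\})$ and
$\nCSP(\{\Imp\})\eqAP\nBIS$.
\end{observation}

\begin{proof}
Placing $\NAND$ on each edge of a graph counts its independent sets, and
$\OR$ is dual to $\NAND$. An instance of $\nCSP(\{\Imp\})$ is a directed
graph. Its strong components are partially ordered by reachability, and
every finite partial order arises in this way. An assignment is satisfying
exactly when it is constant on each component and the components with
value $0$ form a downset. Now apply Theorem~\ref{thm:base}.
\end{proof}

\begin{lemma}\label{lem:round}
Let $f$ and $g$ be counting functions. Suppose that from $x$ one can
compute, in polynomial time, an instance $y$ and numbers
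$\alpha\in\{1,2\}$ and $\beta\in\{0,1\}$ with $g(y)=\alpha f(x)+\beta$.
Then $f\red g$.
\end{lemma}

\begin{proof}
Put $N=f(x)$. Obtain an estimate $\hat g$ of $g(y)$ with tolerance
$\varepsilon/16$, and return an integer nearest to $(\hat g-\beta)/\alpha$.
If the oracle succeeds then $|\hat g-g(y)|\leq\varepsilon g(y)/8$, so the
error before rounding is at most $\varepsilon(N+1)/8$. Since $N$ is an
integer, rounding at most doubles this error. For $N=0$ the output is
therefore exact. For $N\geq1$ it is within $\varepsilon N/2$ of $N$, and
hence lies in $[e^{-\varepsilon}N,e^{\varepsilon}N]$.
\end{proof}

\subsection{Implementation}

We say that a relation $S$ \emph{can be added} to $\Gamma$ if
$\nCSP(\Gamma\cup\{S\})\red\nCSP(\Gamma)$. The reverse reduction is
trivial, so we may then replace $\Gamma$ by $\Gamma\cup\{S\}$. In
particular, relations may be added one after another.

The language $\Gamma$ \emph{implements} an $m$-ary relation $S$ if some
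instance over $\Gamma$, with variables $x_1,\ldots,x_m$ and possibly some
auxiliary ones, has the following property: an assignment to
$x_1,\ldots,x_m$ has exactly one satisfying extension if it lies in $S$,
and none otherwise. Replacing each $S$-constraint by a copy of this
instance, with fresh auxiliary variables, preserves the count. Thus any
relation that $\Gamma$ implements can be added to~$\Gamma$.

Most of our implementations have one form. Given a relation $R$ and
pairwise disjoint, possibly empty, sets of positions $C,X_1,\ldots,X_m$,
define
\[
R_C[X_1,\ldots,X_m]=\Bigl\{(x_1,\ldots,x_m)\in\{0,1\}^m\;:\;
C\cup\bigcup_{j:\,x_j=1}X_j\in R\Bigr\}.
\]
We omit $C$ when it is empty. This relation is implemented by one
$R$-constraint, with $x_j$ in the positions $X_j$, a variable pinned to
$1$ in the positions $C$, and a variable pinned to $0$ in the remaining
positions. So $\delta_1$ is needed only if $C\neq\emptyset$, and
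$\delta_0$ only if some positions remain.

\subsection{Exact pinning}

\begin{lemma}\label{lem:pin}
If $\Gamma$ is complement-closed or contains $\Imp$, then each of
$\delta_0$ and $\delta_1$ can be added to~$\Gamma$.
\end{lemma}

\begin{proof}
By duality it is enough to treat $\delta_0$. Given an instance $I$ over
$\Gamma\cup\{\delta_0\}$, create a variable $z$, merge into $z$ all
variables that have a $\delta_0$-constraint, and delete those constraints.
The result is an instance $J$ over $\Gamma$ with exactly $\Z(I)$
satisfying assignments in which $z=0$.

If $\Gamma$ is complement-closed, complementation matches these with the
satisfying assignments in which $z=1$. Hence $\Z(J)=2\,\Z(I)$.

If $\Imp\in\Gamma$, extend $J$ by the constraint $\Imp(z,v)$ for every
variable~$v$. This has no effect when $z=0$, and when $z=1$ it leaves only
the all-ones assignment as a candidate. Hence $\Z(J)=\Z(I)+\beta$, where
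$\beta\in\{0,1\}$ is found by testing that assignment.

In both cases Lemma~\ref{lem:round} applies.
\end{proof}

\begin{corollary}\label{cor:onepin}
At least one of $\delta_0$ and $\delta_1$ can be added to any
language~$\Gamma$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:pin} we may assume that there are $A\in R\in\Gamma$ with
$\overline A\notin R$. The relation $P=R[\overline A,A]$ is implemented
without pins, and contains $01$ but not $10$. If $P$ contains both $00$
and $11$, it is $\Imp$; add it and apply Lemma~\ref{lem:pin}. If it
contains just one of them, $P(x,x)$ implements a pin. If it contains
neither, $P(x,y)$ implements $\delta_0(x)$.
\end{proof}

\subsection{Non-affine relations: two out of three}

\begin{lemma}\label{lem:key}
If $R$ is $0$-valid and not affine, then $\{R,\delta_0\}$ implements
$\NAND$ or $\Imp$.
\end{lemma}

\begin{proof}
Suppose that it implements neither. For disjoint sets $X$ and $Y$, the
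relation $R[X,Y]$ contains $00$. If it contained exactly two of $10$,
$01$, $11$, it would be $\NAND$ or, up to the order of its arguments,
$\Imp$. Therefore
\begin{equation}\tag{$*$}\label{eq:rule}
\text{for disjoint $X$ and $Y$, if two of $X$, $Y$, $X\cup Y$ are in $R$,
so is the third.}
\end{equation}

As $R$ contains $\emptyset$ and is not a linear subspace, there are
$A,B\in R$ with $A\sd B\notin R$. Put $X=A\setminus B$, $Y=B\setminus A$
and $Z=A\cap B$, so that
\[
X\cup Z\in R,\qquad Y\cup Z\in R,\qquad X\cup Y\notin R.
\]
By~\eqref{eq:rule}, the first two statements give
$X\in R\Leftrightarrow Z\in R\Leftrightarrow Y\in R$, and the third shows
that $X$ and $Y$ are not both in~$R$. So none of $X,Y,Z$ is in~$R$. Nor is
$X\cup Y\cup Z=A\cup Y$, since $A\in R$ and~\eqref{eq:rule} would then
give $Y\in R$. We have determined all eight tuples:
\[
R[X,Y,Z]=\{000,101,011\}.
\]
With the third variable regarded as auxiliary, this implements $\NAND$, a
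contradiction.
\end{proof}

\subsection{Rings of sets and $\IM$}

\begin{lemma}[see~\cite{B,CKZ}]\label{lem:lattice}
A relation $R$ is in $\IM$ if and only if it is closed under $\cap$
and~$\cup$.
\end{lemma}

\begin{proof}
Pins and implications are preserved by both operations, and so are their
conjunctions. Conversely, let $R$ be closed under both. If $R$ is empty,
it is defined by $\delta_0(x_1)\wedge\delta_1(x_1)$. Otherwise, let $L$
and $U$ be its least and greatest members, and for $i\in U$ let $D_i$ be
its least member containing~$i$. Every $A\in R$ satisfies
\[
L\subseteq A\subseteq U\qquad\text{and}\qquad
D_i\subseteq A\ \text{ for all } i\in A.
\]
Any set $A$ satisfying these conditions equals
$L\cup\bigcup_{i\in A}D_i$, and so is in~$R$. The first condition is a
conjunction of pins, and the second a conjunction of implications.
\end{proof}

\section{Assembling the ingredients: the proof of
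Theorem~\ref{thm:main}}\label{sec:proof}

The hardness in part~(iii) comes from the next lemma.

\begin{lemma}\label{lem:hard}
Suppose that $\Gamma$ contains $\delta_0$, a non-affine relation $R$, and
a relation $S\notin\IM$ (possibly $S=R$). Then $\NAND$ or $\OR$ can be
added to~$\Gamma$.
\end{lemma}

\begin{proof}
We add $\delta_1$, $\XOR$ and $\NAND$ in turn, stopping early if $\NAND$
or $\OR$ appears. Fix a member $T$ of $R$, which exists because the empty
relation is affine.

\smallskip\noindent\textbf{Adding $\delta_1$.}
If $R$ is not $0$-valid, then $R[T]=\delta_1$. If it is, then
Lemma~\ref{lem:key} gives $\NAND$, and we stop, or it gives $\Imp$, and
Lemma~\ref{lem:pin} then gives~$\delta_1$.

\smallskip\noindent\textbf{Adding $\XOR$.}
By Lemma~\ref{lem:lattice} there are $A,B\in S$ such that $A\cap B$ or
$A\cup B$ is not in~$S$. Using both pins, we implement
$S_{A\cap B}[A\setminus B,B\setminus A]$. This relation contains $10$ and
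$01$, and omits $00$ or~$11$. So it is $\OR$ or $\NAND$, and we stop, or
it is $\XOR$.

\smallskip\noindent\textbf{Adding $\NAND$.}
The translate $R'=\{W\sd T:W\in R\}$ is $0$-valid and not affine. It is
implemented by one $R$-constraint, with a $\XOR$-constraint negating each
argument whose position is in~$T$. Add $R'$ and apply Lemma~\ref{lem:key}
to obtain $\NAND$ or $\Imp$. In the latter case,
$\Imp(x,w)\wedge\XOR(w,y)$ implements $\NAND(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case~(i), an instance is a linear system over $\mathrm{GF}(2)$, and
Gaussian elimination counts its solutions. (When relations are given as
lists of tuples, it also finds their equations.)

Now let $R\in\Gamma$ be non-affine. By Corollary~\ref{cor:onepin} and
duality we may assume that $\delta_0\in\Gamma$. Since $\delta_0\in\IM$,
this does not change which case of the theorem applies.

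In case~(ii), rewrite each constraint as a conjunction of pins and
implications; the proof of Lemma~\ref{lem:lattice} does this in polynomial
time. Two applications of Lemma~\ref{lem:pin}, followed by
Observation~\ref{obs:base}, give
\[
\nCSP(\Gamma)\red\nCSP(\{\Imp,\delta_0,\delta_1\})
\red\nCSP(\{\Imp\})\red\nBIS.
\]
For the converse, note that $R$ has a least member $L$ by
Lemma~\ref{lem:lattice}. Every tuple of $R$ equals $1$ at the positions
in~$L$. Deleting these positions leaves a $0$-valid non-affine relation,
which $R$ implements with auxiliary variables in the deleted positions. By
Lemma~\ref{lem:key} we can therefore add $\Imp$ or $\NAND$ to~$\Gamma$.
Either way, Observation~\ref{obs:base} and $\nBIS\red\nSAT$ give
$\nBIS\red\nCSP(\Gamma)$.

In case~(iii), Lemma~\ref{lem:hard} and Observation~\ref{obs:base} give
$\nSAT\red\nCSP(\Gamma)$. The reverse reduction follows from
Theorem~\ref{thm:base}, because $\nCSP(\Gamma)\in\nP$.
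\end{proof}

Each reduction by which we added a relation makes one oracle call and
recovers the exact answer from an exact reply. Since $\nIS$ and $\nDown$
are $\nP$-complete~\cite{PB}, the same argument also proves the dichotomy
of Creignou and Hermann~\cite{CH}.

\end{document}
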